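\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[prop]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\J{{\mathcal J}}
\def\HH{{\mathbf H}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title[Topological convexity via almost-complex fillings]{Topologically pseudoconvex 3-manifolds via almost-complex fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf proved that a closed, oriented 3-manifold $M$ can be embedded or immersed in suitable complex surfaces so that it is topologically pseudoconvex and inherits a prescribed homotopy class of almost-complex structures. We give a short proof of his theorem, including its bounds on Betti numbers and its control of spin structures. The proof uses neither invariants of plane fields nor their homotopy classification. We extend the prescribed structure over a handlebody bounded by $M$, where it is determined by its Chern class. A signature argument shows that the structure inherited by a topologically embedded $M$ is well-defined.
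\end{abstract}
\maketitle

\section{Introduction}

A closed, strictly pseudoconvex hypersurface in $\C^2$ encloses a Stein domain, and its complex tangent lines form a contact structure. In any complex surface, strict pseudoconvexity is a severe restriction. For instance, $S^3$ carries infinitely many homotopy classes of plane fields, and just one of them appears on the strictly pseudoconvex boundary of a compact region \cite{CE}. Gompf \cite{steintop} discovered a far less restrictive condition that still produces Stein domains. He calls a topologically embedded or immersed 3-manifold {\em topologically pseudoconvex (TPC)} if it is holomorphically modeled on the boundary of a compact topological 4-manifold with arbitrarily small Stein neighborhoods (Definition~\ref{TPCdef}).

A TPC 3-manifold $M$ need not have tangent planes. The role of its plane field is played by the complex structure on a neighborhood homeomorphic to $\R\times M$, taken up to homotopy through almost-complex structures. The main theorem of \cite{TPC} says that this homotopy class can be prescribed. Our purpose is to give a simpler proof of that theorem, which we state in full as Theorem~\ref{main}. Here are its principal consequences. An integer $k$ is a {\em factor} of a cohomology class if the class is $k$ times another. For $c$ in a finitely generated free abelian group, $\di c$ denotes the largest factor of $c$, with $\di 0=0$.

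\begin{thm}[Gompf {\cite[Theorem~1.1]{TPC}}]\label{main0}
Let $J$ be a homotopy class of almost-complex structures on $\R\times M$, where $M$ is a closed, oriented 3-manifold, and let $X$ be a complex surface.
\begin{itemize}
\item[a)] Suppose $X$ is closed and simply connected, and $\di c_1(X)$ is a factor of $c_1(J)$. Then there is a TPC embedding of $(M,J)$ in $X$ once $b_\pm(X)$ exceed a constant. The constant depends only on $(M,J)$ and, if $c_1(J)$ is torsion, on an upper bound for $\di c_1(X)$.
\item[b)] For $X$ closed and simply connected, a TPC immersion of $(M,J)$ in $X$ exists exactly when $\di c_1(X)$ is a factor of $c_1(J)$.
\item[c)] For $X$ nonminimal or ruled, such an immersion always exists.
\item[d)] If $c_1(X)=0$, such an immersion exists exactly when $c_1(J)=0$.
\end{itemize}
\end{thm}

The proof in \cite{TPC}, the only earlier one that we know, maps a 2-handlebody $Y$ bounded by $M$ into $X$ and makes it TPC by the isotopy theorem of \cite{steintop}. Most of the work lies in recognizing the structure induced on $M$. For this, Gompf extends his invariants $\Gamma$ and $\tilde\Theta$ of plane fields \cite{Ann} to exotic smoothings of $\R\times M$. The second of these depends on a spin structure and a framed cobordism class. He proves that the invariants are well-defined, complete, and constant in families of smoothings, and then adjusts $Y$ until they have the desired values.

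We keep the handlebody and the isotopy theorem, but compare almost-complex structures on $Y$ instead of on $M$. Since $Y$ is homotopy equivalent to a wedge of 2-spheres, such a structure is determined by its Chern class. So we first extend $J$ to a structure $J_Y$ on $Y$ with a suitably divisible Chern class (Theorem~\ref{fill}). Any embedding that pulls $c_1(X)$ back to $c_1(J_Y)$ then induces $J$ on the boundary, and nothing has to be computed on $M$. The invariants have a second job in \cite{TPC}, which is to show that the induced class on $M$ is well-defined. We deduce this from the triviality of one vector bundle over $S^1\times M$ (Section~\ref{loop}). Finally, \cite{TPC} arranges the Chern class of the embedding through Wall's transitivity theorem \cite{W}, after matching squares, divisibilities and signatures separately for spin and nonspin $X$. We replace that step by one explicit formula, valid in both cases (Lemma~\ref{lattice}).

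Several of the ideas are borrowed. Embedding $Y$ by doubling it and applying Freedman's classification is Gompf's method \cite{steintop}, \cite{TPC}. Theorem~\ref{fill} refines \cite[Lemma~4.4]{Ann} and follows the plan of its proof, using the connected summands and cohomology classes that serve in \cite{TPC} to adjust $\tilde\Theta$. That $c_1$ determines a structure on $Y$ is standard. The formula in Lemma~\ref{lattice} is a restricted Eichler transvection \cite{E}. Section~\ref{loop} combines an easy case of the Dold--Whitney theorem \cite{DW} with the elementary, codimension-one case of Novikov's approach to topological invariance of Pontryagin classes \cite{N}. The three deep results that we quote, Theorems~\ref{stein}, \ref{smoothing} and~\ref{freedman}, are also inputs to the original proof. No result proved in \cite{TPC} is used. We do not treat that paper's further results on ends and on functoriality under homeomorphisms; see \cite{I} for a recent application of the latter.

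Throughout, manifolds are oriented, and are smooth unless called topological. Local homeomorphisms preserve orientation, $M$ is a closed, connected 3-manifold, and (co)homology is integral unless other coefficients are shown. We write $\chi$ and $\sigma$ for the Euler characteristic and signature, and an inequality for $b_\pm$ is imposed on both $b_+$ and $b_-$. For an oriented $\R^4$-bundle $E$, let $\J(E)$ be the set of homotopy classes of complex structures on $E$ inducing its orientation. We put $\J(V)=\J(TV)$ for a 4-manifold $V$, and $\J(M)=\J(\R\oplus TM)=\J(\R\times M)$.

\section{Producing TPC maps}\label{maps}

This section states the main theorem and proves it, assuming two results about almost-complex structures. These are Theorems~\ref{sliced} and~\ref{fill}, whose proofs make up Section~\ref{structures}.

\subsection{TPC handlebodies}

We recall the definitions from \cite{steintop} and \cite{TPC}. A {\em bicollar} of a topological embedding or immersion of $M=\{0\}\times M$ in a 4-manifold is an extension to a map of the same kind on $\R\times M$.

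\begin{de}\label{TPCdef}
Let $Y$ be a compact topological 4-manifold lying in a complex surface $X'$, with bicollared boundary. It is {\em TPC} if each of its neighborhoods contains a Stein neighborhood. A map from $M$ to a complex surface $X$ is a {\em TPC embedding} (resp.\ {\em immersion}) if, for some such $Y\subset X'$ with $\partial Y$ identified with $M$, it is the restriction of a holomorphic embedding (resp.\ immersion) defined near $\partial Y$ in $X'$.
\end{de}

All of the complex analysis that we need is in the following theorem. A {\em 2-handlebody} is a compact 4-manifold built from handles of index at most 2.

\begin{thm}[{\cite[Theorem~1.4]{steintop}}]\label{stein}
A topological embedding of a 2-handlebody in a complex surface can be deformed, through topological embeddings, until its image is TPC.
\end{thm}

\noindent (The cited theorem applies once the handlebody $Y$ has been pushed into its own interior. It yields an embedding for which the concentric copies $Y_t$ of $Y$ have Stein interiors for all nonzero $t$ in the Cantor set. Shrink $Y$ to some $Y_t$ such that $t$ is a limit from above of points of that set.)

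\subsection{TPC maps with a prescribed almost-complex structure}

Let $V_0$ and $V_1$ be smoothings of an open topological 4-manifold $V$. A {\em sliced concordance} from $V_0$ to $V_1$ is a smooth structure on $I\times V$ that induces $V_i$ on $\{i\}\times V$ and makes the projection to $I=[0,1]$ a submersion. The tangent spaces of the slices $\{t\}\times V$ form an oriented $\R^4$-bundle $E$, and the restriction maps
\[
\J(V_0)\longleftarrow\J(E)\longrightarrow\J(V_1)
\]
are bijective. We call the resulting bijection $\J(V_0)\to\J(V_1)$ {\em transport}. It preserves the Chern class in $H^2(V)$ and commutes with restriction to open subsets of $V$. Spin structures are transported in the same way. For almost-complex structures, the next statement is \cite[Theorem~2.4]{TPC}.

\begin{thm}\label{sliced}
Between two sliced concordant smoothings of $\R\times M$, the transport of almost-complex structures and of spin structures does not depend on the sliced concordance.
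\end{thm}

\begin{de}\label{pair}
Let $J\in\J(M)$. Given a TPC embedding or immersion of $M$ in $X$, use a bicollar to pull back the smooth and complex structures of $X$ to $\R\times M$. The map is a {\em TPC embedding} or {\em immersion of $(M,J)$} if this smoothing is sliced concordant to the standard one, and transport carries the complex structure to $J$. If $X$ has a spin structure, the map {\em realizes} the spin structure on $M$ obtained from it by pullback and transport.
\end{de}

\noindent The choice of bicollar does not matter. Indeed, bicollars are unique up to isotopy (within the immersed neighborhood, for an immersion), and an isotopy pulls back a sliced concordance along which the induced structures correspond.

\begin{thm}[Gompf {\cite[Theorem~2.6]{TPC}}]\label{main}
For each $M$ there is an integer $n_M$ such that the following hold for every $J\in\J(M)$ and every complex surface $X$.
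\begin{itemize}
\item[a)] Suppose that $m=\langle c_1(X),\alpha\rangle$ is a factor of $c_1(J)$ for some $\alpha\in\pi_2(X)$. Then there is a TPC immersion of $(M,J)$ in $X$.
\item[b)] Suppose that $X$ is closed and simply connected, and that $m=\di c_1(X)$ is a factor of $c_1(J)$. If $b_\pm(X)\ge n_M+2m^2$, or if $X$ is spin and $b_\pm(X)\ge n_M+\frac12m^2$, then there is a TPC embedding of $(M,J)$ in $X$.
\end{itemize}
In both cases, if $X$ is spin, the map can be made to realize any preassigned spin structure on $M$, provided that $H_1(M)$ has no 2-torsion or $4\nmid m$.
\end{thm}

\noindent Note that 2 is always a factor of $c_1(J)$, because $w_2(M)=0$.

\begin{proof}[Proof of Theorem~\ref{main0}]
The factors of a nontorsion class in $H^2(M)$ are bounded, so (a) is a consequence of Theorem~\ref{main}(b). The conditions in (b) and (d) are necessary because an immersion of $(M,J)$ pulls $c_1(X)$ back to $c_1(J)$. The remaining assertions come from Theorem~\ref{main}(a). For (b), use $\pi_2(X)=H_2(X)$ to find $\alpha$ with $m=\di c_1(X)$. For (c), let $\alpha$ be an exceptional sphere or a fiber of the ruling, so that $m$ is 1 or 2. For (d), let $\alpha=0$.
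\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We begin with three standard facts.
\begin{itemize}
\item[(i)] The space of positive complex structures on $\R^4$ deformation retracts to $\SO(4)/{\rm U}(2)=S^2$. The tautological complex bundle over this sphere is $\C\oplus TS^2$, whose Chern class is $2u$ for a generator $u\in H^2(S^2)$. Hence, an oriented trivialization of an $\R^4$-bundle $E\to K$ identifies $\J(E)$ with $[K,S^2]$, and the structure given by a map $\varphi$ has Chern class $2\varphi^*u$.
\item[(ii)] Let $(K,A)$ be a CW pair with $\dim K\le3$. If $\varphi\co A\to S^2$ is a map and $\gamma\in H^2(K)$ restricts to $\varphi^*u$, then $\varphi$ extends over $K$ with $\varphi^*u=\gamma$. This holds because $S^2$ is the 3-skeleton of $\C P^\infty=K(\Z,2)$.
\item[(iii)] Over a complex of dimension at most 3, a $\C^2$-bundle splits off a trivial line bundle, so its isomorphism class is determined by $c_1$.
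\end{itemize}

By a {\em filling} of $M$ we mean a spin 4-manifold $Y$ with $\partial Y=M$ that is obtained from $B^4$ by attaching 2-handles. We write $\hat Y=Y\cup([0,\infty)\times M)$, and use a smooth collar of $M$ in $Y$ to regard $\R\times M$ as an open subset of $\hat Y$. A filling is homotopy equivalent to a wedge of 2-spheres. Thus, its spin structure is unique, its tangent bundle is trivial, and $\varphi\mapsto\varphi^*u$ is a bijection from $[Y,S^2]$ to the torsion-free group $H^2(Y)$. By (i),
\begin{equation}\label{rigid}
c_1\co\J(Y)\to H^2(Y)\quad\text{is injective.}
\end{equation}
Smoothing theory lets us apply this to topological embeddings.

\begin{thm}[{\cite[Section~8.7]{FQ}, \cite{LT}}]\label{smoothing}
If $V$ is a connected, open topological 4-manifold with $H^3(V;\Z/2)=0$, then any two smoothings of $V$ are sliced concordant.
\end{thm}

\begin{lem}\label{chern}
Let $Y$ be a filling of $M$, and let $J_Y\in\J(Y)$ restrict to $J\in\J(M)$. Suppose that $f\co Y\to X$ is a topological embedding in a complex surface, with $f^*c_1(X)=c_1(J_Y)$. Then there is a TPC embedding of $(M,J)$ in $X$. If $X$ is spin, it realizes the spin structure that $M$ inherits from $Y$.
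\end{lem}

\begin{proof}
By Theorem~\ref{stein}, we may assume that $f(Y)$ is TPC. Use the outer half of the bicollar to extend $f$ to an embedding of $\hat Y$, and pull back the smooth and complex structures of $X$. By Theorem~\ref{smoothing}, there is a sliced concordance from this smoothing of $\hat Y$ to the standard one. It transports the complex structure to an element of $\J(\hat Y)=\J(Y)$ with Chern class $f^*c_1(X)=c_1(J_Y)$, and this element is $J_Y$ by \eqref{rigid}. Likewise, it transports a spin structure pulled back from $X$ to the unique one on $\hat Y$. Restricting the concordance to $\R\times M\subset\hat Y$ shows that $f|M$ is as required.
\end{proof}

Each spin structure $s$ on $M$ is induced by some filling (\cite{K}, \cite[Theorem~5.7.14]{GS}). Fix such a filling $Y_s$ for each of the finitely many $s$, and set
\[
n_M=6+\max_s b_2(Y_s).
\]

\begin{thm}\label{fill}
Let $J\in\J(M)$, and let $d\ge0$ be an even factor of $c_1(J)$. Then $J$ extends to a structure $J_Y$ on a filling of the form $Y=Y_s\#N$, such that $d$ is a factor of $c_1(J_Y)$. If $d>0$, we can take $N$ to be a connected sum of $r$ copies of $S^2\times S^2$ with $1\le r\le\frac12d^2$. If $H_1(M)$ has no 2-torsion or $4\nmid d$, we can also preassign $s$.
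\end{thm}

To embed this filling, we need Freedman's classification and some linear algebra. Recall that the Kirby--Siebenmann invariant vanishes for smooth manifolds and adds under connected sum.

\begin{thm}[{\cite{F}, \cite[Section~10.1]{FQ}}]\label{freedman}
Consider closed, simply connected topological 4-manifolds with vanishing Kirby--Siebenmann invariant. A unimodular symmetric form that is odd, or has signature divisible by 16, is the intersection form of such a manifold. Every isometry between the intersection forms of two such manifolds is induced by a homeomorphism.
\end{thm}

Let $p\HH$ denote the sum of $p$ hyperbolic planes. This lattice has a {\em standard basis} $x_1,y_1,\dots,x_p,y_p$, with $x_i\cdot y_j=\delta_{ij}$ and $x_i\cdot x_j=y_i\cdot y_j=0$. Indefinite unimodular forms are classified by rank, signature and parity \cite[Section~1.2]{GS}. In particular, a unimodular form with $b_\pm>p$ contains $p\HH$.

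\begin{lem}\label{lattice}
Let $X$ be a closed, simply connected complex surface with $b_\pm(X)\ge n+6$, and let $d$ be an even integer that is a multiple of $\di c_1(X)$. Then for each homomorphism $\lambda\co n\HH\to\Z$, there is an isometric embedding $\iota\co n\HH\to H_2(X)$ with $\langle c_1(X),\iota(a)\rangle=d\lambda(a)$ for all $a$.
\end{lem}

\begin{proof}
First observe that any homomorphism $\mu\co p\HH\to\Z$ vanishes on a copy of $(p-2)\HH$. Indeed, an integral change of basis among the $x_i$, together with the dual change among the $y_i$, gives another standard basis. So we can arrange that $\mu(x_i)=0$ for $i\ge2$. A further change among $y_2,\dots,y_p$, with the dual change among $x_2,\dots,x_p$, arranges that $\mu(y_i)=0$ for $i\ge3$.

Choose $v\in H_2(X)$ with $\langle c_1(X),v\rangle=d$. Then $v\cdot v$ is even, since $c_1(X)$ is characteristic. Applying the observation twice, starting from $(n+5)\HH\subset H_2(X)$, gives a sublattice $n\HH\oplus\HH$ that is orthogonal to $v$ and annihilated by $c_1(X)$. Every even integer is the square of a vector in $\HH$, so the last summand contains some $w$ with $w\cdot w=-v\cdot v$. The class $z=v+w$ is orthogonal to itself and to $n\HH$, and $\langle c_1(X),z\rangle=d$. Put
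\[
\iota(a)=a+\lambda(a)z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d=|m|$ if $m$ is even, and $d=2|m|$ if $m$ is odd. Then $d$ is a factor of $c_1(J)$: If $m=2j+1$ and $c_1(J)=m\beta=2\gamma$, we have $c_1(J)=(m-2j)c_1(J)=2m(\gamma-j\beta)$. Take $(Y,J_Y)$ from Theorem~\ref{fill}. Since $4\mid d$ exactly when $4\mid m$, we can preassign $s$ in all of the cases claimed. The assertion about spin structures will therefore follow from the last sentence of Lemma~\ref{chern}.

For (a), write $c_1(J_Y)=m\eta$. The manifold $\hat Y$ is homotopy equivalent to a wedge of 2-spheres $S_i$. Mapping each $S_i$ to $X$ by $\langle\eta,[S_i]\rangle\alpha$ defines a map $g\co\hat Y\to X$ with $g^*c_1(X)=c_1(J_Y)$. By (iii), $(T\hat Y,J_Y)\cong g^*TX$. According to the immersion theorem for open manifolds \cite{Ph}, every fiberwise isomorphism $T\hat Y\to TX$ is homotopic, through fiberwise isomorphisms, to the derivative of an immersion. So we may assume that $g$ is an orientation-preserving immersion. Let $X'$ be $\hat Y$ with the complex structure that makes $g$ holomorphic. Lemma~\ref{chern}, applied to the inclusion $Y\subset X'$, gives a TPC embedding of $(M,J)$ in $X'$. Its composite with $g$ is the required immersion.

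For (b), note that $m\ne0$, since a closed, simply connected complex surface with $c_1=0$ is a K3 surface \cite{BHPV}, which has $b_+=3<n_M$. Thus, $N$ is a sum of $r\le\frac12d^2$ copies of $S^2\times S^2$. Put $n=b_2(Y_s)+r$. We always have $d\le2m$, and $d=m$ when $X$ is spin. Under either hypothesis, then,
\[
b_\pm(X)\ge n_M+\tfrac12d^2\ge n+6.
\]
Let $Z=Y\cup_M\overline{Y_s}$, the connected sum of $N$ with the double of $Y_s$. This is simply connected and spin, with signature 0 and $b_2(Z)=2n$, so $H_2(Z)\cong n\HH$. It is obtained from $Y$ by adding 2-handles and a 4-handle, so $H^2(Z)\to H^2(Y)$ is onto. Choose $\lambda\in H^2(Z)={\rm Hom}(H_2(Z),\Z)$ such that $d\lambda$ restricts to $c_1(J_Y)$, and let $\iota\co H_2(Z)\to H_2(X)$ be given by Lemma~\ref{lattice}.

The image of $\iota$ is unimodular, so there is an orthogonal splitting $H_2(X)=\iota(H_2(Z))\oplus L$ with $L$ unimodular. If $L$ is even, then $X$ is spin, and $\sigma(L)=\sigma(X)$ is divisible by 16 by Rohlin's theorem. Hence, Theorem~\ref{freedman} always supplies a topological manifold $Z'$ with form $L$ and a homeomorphism $Z\#Z'\to X$ inducing $\iota$ on $H_2(Z)$. Form this connected sum away from $Y$. The homeomorphism then restricts to an embedding $f\co Y\to X$ with $f^*c_1(X)=d\lambda|Y=c_1(J_Y)$, and Lemma~\ref{chern} completes the proof.
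\end{proof}

\begin{Remark}
Neither the dependence of the bounds on $m$ nor the proviso about spin structures can be dropped; see \cite[Remarks~2.10(a)]{TPC}.
\end{Remark}

\section{Extending and transporting almost-complex structures}\label{structures}

It remains to prove Theorems~\ref{fill} and~\ref{sliced}. The two arguments are independent.

\subsection{Extension over a filling}

We will extend $J$ over the complement of a ball in $Y_s$, then plug the hole with a punctured closed manifold. The plugs come from the following classical formula.

\begin{thm}[Hirzebruch--Hopf \cite{HH}]\label{hopf}
Let $N$ be a closed, simply connected 4-manifold with an oriented coordinate ball $B^4$, and let $N^\circ=N-\inter B^4$. For each $c\in H^2(N)$ reducing to $w_2(N)$, there is an almost-complex structure on $N^\circ$ with Chern class $c|N^\circ$ whose restriction to $\partial B^4$, read in the coordinates of $B^4$, represents
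\[
h(N,c)=\tfrac14\bigl(c^2-2\chi(N)-3\sigma(N)\bigr)\in\Z\cong[S^3,S^2].
\]
The last identification does not depend on $N$ or $c$.
\end{thm}

\noindent (In modern terms, $h(N,c)$ is the Euler number of the positive spinor bundle with determinant $c$, and the structure comes from a section of that bundle whose zeros lie in $\inter B^4$. See \cite[Section~4]{L}.)

\begin{proof}[Proof of Theorem~\ref{fill}]
Write $d=2k$ and $c_1(J)=2k\beta$. We first find a trivialization $\tau$ of $\R\oplus TM$ in which $J$ is given by a map $\varphi\co M\to S^2$ with
\begin{equation}\label{divisible}
\varphi^*u=k\beta.
\end{equation}
By (ii), some map $\varphi$ satisfies \eqref{divisible}. The complex structure that it defines on $M\times\R^4$ has Chern class $c_1(J)$. By (iii), this bundle is isomorphic to $(\R\oplus TM,J)$. Let $\tau$ be such an isomorphism, and let $s$ be the spin structure that it induces. If instead $s$ is preassigned, let $\tau$ be the restriction of a trivialization of $TY_s$, and let $\varphi$ represent $J$. By (i), the class $\delta=\varphi^*u-k\beta$ satisfies $2\delta=0$. In this case we are assuming that $H^2(M)\cong H_1(M)$ has no 2-torsion or that $k$ is odd. Either way $\delta=k\delta$, so \eqref{divisible} holds after we replace $\beta$ by $\beta+\delta$.

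Let $Y^\circ$ be the complement in $Y_s$ of a small open ball in the 0-handle. Turning the handles upside down shows that, up to homotopy, $Y^\circ$ is obtained from $M$ by attaching 2-cells. Consequently, $\beta$ extends over $Y^\circ$. So does $\tau$, since it lifts to a section over $M$ of the principal $\Spin(4)$-bundle of $Y_s$, and $\Spin(4)$ is simply connected. By (ii), $\varphi$ now extends so that \eqref{divisible} holds on $Y^\circ$. This extends $J$ to a structure on $Y^\circ$ with Chern class $d\beta$.

Every connected sum $Y_s\#N$ has the form $Y^\circ\cup N^\circ$, glued by one fixed identification of the inner boundary of $Y^\circ$ with $\partial B^4$. Along this sphere, our structure represents an element $h\in\Z\cong[S^3,S^2]$ that is independent of $N$. We choose a spin manifold $N$ and a class $c\in dH^2(N)$ with $h(N,c)=h$, as follows.
\begin{itemize}
\item If $d>0$, write $h=\frac12d^2l-r-1$ with $l\in\Z$ and $1\le r\le\frac12d^2$. Let $N$ be the sum of $r$ copies of $S^2\times S^2$, and let $c=d(x_1+ly_1)$ in a standard basis of $H^2(N)$. Then $c^2=2d^2l$, $\chi(N)=2+2r$ and $\sigma(N)=0$.
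\item If $d=0$, write $h=q-r-1$ with $q,r\ge0$. Let $N$ be the sum of $q$ K3 surfaces and $r$ copies of $S^2\times S^2$, and let $c=0$. Then $\chi(N)=2+22q+2r$ and $\sigma(N)=-16q$.
\end{itemize}
In both cases $h(N,c)=h$, so the structure on $N^\circ$ from Theorem~\ref{hopf} matches ours along the sphere, after a homotopy. The two combine into a structure $J_Y$ on $Y=Y_s\#N$. Its Chern class is $(d\beta,c)$ in $H^2(Y)=H^2(Y^\circ)\oplus H^2(N^\circ)$, and so has $d$ as a factor. Finally, $Y$ is a filling, because $S^2\times S^2$ and the K3 surface are spin and have handle decompositions without 1- or 3-handles \cite[Section~8.3]{GS}.
\end{proof}

\subsection{Loops of smoothings}\label{loop}

Two sliced concordances with the same ends form a family of smoothings over a circle. We show that the tangent spaces of its slices form a trivial bundle.

\begin{proof}[Proof of Theorem~\ref{sliced}]
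Glue the two given concordances by the identity along both ends, using collars defined by vector fields that project to $d/dt$ on $I$. The result is a smoothing $W$ of $S^1\times\R\times M$ for which the projection to $S^1$ is a submersion. Let $E\to W$ be the oriented bundle of tangent spaces to the slices, so that $TW\cong E\oplus\R$. It suffices to trivialize $E$. A trivialization identifies the classes of almost-complex structures on every slice with $[\R\times M,S^2]$, and the spin structures with $H^1(\R\times M;\Z/2)$, and transport along either concordance then becomes the identity.

Each of the closed topological 4-manifolds $K_a=S^1\times\{a\}\times M$ is a deformation retract of $W$. In particular, $H^4(W)\cong\Z$ by evaluation on $[K_a]$. We check that three characteristic classes of $E$ vanish.

First, $w_2(E)=w_2(W)=0$, because Stiefel--Whitney classes are homeomorphism invariants \cite{T} and the standard $S^1\times\R\times M$ is parallelizable.

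Next, $e(E)=0$. To see this, give $W$ a Riemannian metric. The exponential maps of the slices identify a neighborhood of the zero section of $E$ with a neighborhood of the diagonal in the space of pairs of points lying in a common slice. Let $x_\epsilon$ denote the translate of $x$ by $\epsilon>0$ in the $\R$-coordinate. For small $\epsilon$, compactness ensures that $(x,x_\epsilon)$ lies in the latter neighborhood for all $x\in K_0$. These pairs define a continuous, nowhere zero section of $E|K_0$.

Third, $p_1(E)=0$. Choose a smooth function $\rho$ on $W$ that differs from the $\R$-coordinate by less than 1 and has 0 as a regular value. Then $P=\rho^{-1}(0)$ is a closed, smooth 4-manifold, possibly disconnected, with trivial normal bundle. The set of points where $\rho\ge0$ and the $\R$-coordinate is at most 2 is a compact, oriented topological cobordism from $P$ to $K_2$. Cobordism invariance of the signature uses only Poincar\'e--Lefschetz duality, so $\sigma(P)=\sigma(S^1\times M)=0$. Hirzebruch's signature theorem now gives
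\[
\langle p_1(E),[K_2]\rangle=\langle p_1(TW),[P]\rangle=\langle p_1(TP),[P]\rangle=3\sigma(P)=0.
\]

Since $w_2(E)=0$ and $\Spin(4)$ is 2-connected, $E|K_0$ is trivial outside a 4-ball. It is therefore the pullback of an oriented bundle over $S^4$ by a map of degree 1, and that bundle also has $e=p_1=0$. The homomorphism $(e,p_1)\co\pi_3(\SO(4))\cong\Z^2\to\Z^2$ is injective, so $E$ is trivial.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, {\em Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, {\em From Stein to Weinstein and Back}, Colloquium Publications 59, Amer. Math. Soc., 2012.

\bibitem[DW]{DW} A.~Dold and H.~Whitney, {\em Classification of oriented sphere bundles over a 4-complex}, Ann. of Math. {\bf 69} (1959), 667--677.

\bibitem[E]{E} M.~Eichler, {\em Quadratische Formen und orthogonale Gruppen}, Springer, 1952.

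\bibitem[F]{F} M.~Freedman, {\em The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem[FQ]{FQ} M.~Freedman and F.~Quinn, {\em Topology of 4-Manifolds}, Princeton Math. Series 39, Princeton Univ. Press, 1990.

\bibitem[G1]{Ann} R.~Gompf, {\em Handlebody construction of Stein surfaces}, Ann. of Math. {\bf 148} (1998), 619--693.

\bibitem[G2]{steintop} R.~Gompf, {\em Creating Stein surfaces by topological isotopy}, J. Differential Geom. {\bf 125} (2023). Numbering as in arXiv:2002.02042.

\bibitem[G3]{TPC} R.~Gompf, {\em Topological convexity in complex surfaces}, Asian J. Math. {\bf 26} (2022). Numbering as in arXiv:2010.05114.

\bibitem[GS]{GS} R.~Gompf and A.~Stipsicz, {\em 4-Manifolds and Kirby Calculus}, Grad. Studies in Math. 20, Amer. Math. Soc., 1999.

\bibitem[HH]{HH} F.~Hirzebruch and H.~Hopf, {\em Felder von Fl\"achenelementen in 4-dimensionalen Mannigfaltigkeiten}, Math. Ann. {\bf 136} (1958), 156--172.

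\bibitem[I]{I} N.~Iida, {\em The three-dimensional symplectization question for overtwisted contact structures}, arXiv:2608.24942.

\bibitem[K]{K} S.~Kaplan, {\em Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. {\bf 254} (1979), 237--263.

\bibitem[LT]{LT} R.~Lashof and L.~Taylor, {\em Smoothing theory and Freedman's work on four manifolds}, in Algebraic Topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 271--292.

\bibitem[L]{L} C.~LeBrun, {\em Twistors, self-duality, and spin$^c$ structures}, SIGMA {\bf 17} (2021), arXiv:2108.01739.

\bibitem[N]{N} S.~Novikov, {\em Topological invariance of rational Pontryagin classes}, Dokl. Akad. Nauk SSSR {\bf 163} (1965), 298--300.

\bibitem[P]{Ph} A.~Phillips, {\em Submersions of open manifolds}, Topology {\bf 6} (1967), 171--206.

\bibitem[T]{T} R.~Thom, {\em Espaces fibr\'es en sph\`eres et carr\'es de Steenrod}, Ann. Sci. \'Ecole Norm. Sup. {\bf 69} (1952), 109--182.

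\bibitem[W]{W} C.~T.~C.~Wall, {\em On the orthogonal groups of unimodular quadratic forms}, Math. Ann. {\bf 147} (1962), 328--338.

\end{thebibliography}
\end{document}
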